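\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Low Mach number limit on the airfoil problem]
{Low Mach Number Limit on the Airfoil Problem via the Implicit Function Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Li, Wang and Xiang on the low Mach number
limit of steady irrotational Euler flows past an obstacle in $\R^n$, $n\ge3$, under
a conservative force. In one weighted H\"older space the problem is a regular
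perturbation of the identity, with parameter $\e^2$. Existence, the convergence rate
and the decay at infinity then come from a single use of the implicit function
theorem. Uniqueness is proved without assuming finite energy. We also show that the
flows continue until the maximal Mach number approaches one, unless Bernoulli's law
first ceases to admit subsonic states.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the steady homentropic Euler system with a conservative
force,
\begin{equation}\label{E}
\dv(\rho u)=0,\qquad \dv(\rho u\otimes u)+\nabla p=\rho\nabla\phi ,
\end{equation}
outside an obstacle in $\R^n$, $n\ge3$. The density $\rho$ determines the pressure
through $p=\e^{-2}(\tilde p(\rho)-\tilde p(1))$, where $\e>0$ measures
compressibility and $\tilde p\in C^2(0,\infty)$ satisfies
\begin{equation}\label{law}
\tilde p'(\rho)>0,\qquad 2\tilde p'(\rho)+\rho\tilde p''(\rho)>0 .
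\end{equation}
The Mach number is $M=\e|u|/\sqrt{\tilde p'(\rho)}$, and subsonic means $M<1$. As
$\e\to0$ one expects to recover the incompressible system
\begin{equation}\label{IE}
\dv\bar u=0,\qquad \dv(\bar u\otimes\bar u)+\nabla\bar p=\nabla\phi .
\end{equation}

Plane subsonic flows past a profile were constructed by Frankl and Keldysh \cite{FK}
for small speeds, by successive approximation, and by Shiffman \cite{Sh} and Bers
\cite{Be} up to the critical speed. Higher dimensions were treated by Finn and
Gilbarg \cite{FG}, by Dong \cite{D}, and, with a Hilbert space method, by Dong and
Ou \cite{DO}. Gu and Wang \cite{GW} added a force, and Ou \cite{Ou} studied the
incompressible problem. Sharper far field rates in the absence of a force are in
\cite{MW}.

The expansion of a steady flow in even powers of the Mach number goes back to Janzen
and Rayleigh; see \cite[Sect.~47]{Sc}. For unsteady flows the limit is singular
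\cite{KM,MS}. Li, Wang and Xiang \cite{LWX} justified the limit for the steady
airfoil problem with a force. They truncate the equation, minimize a functional of
the difference between the compressible and incompressible potentials, apply
De Giorgi's estimates to the differentiated equation, and then remove the truncation.
The same scheme is used for nozzles in \cite{LWX2,MWX}. We know of no other proof of
their theorem.

Here we replace that scheme by one observation. Let $Q$ be the $L^2$ projection onto
gradients and let $w=u-\bar u$. Conservation of mass and the slip condition together
say
\begin{equation}\label{idea}
w+Q[(\rho-1)(\bar u+w)]=0,
\end{equation}
and Bernoulli's law makes $\rho-1$ a $C^1$ function of $(\e^2,w)$ that vanishes at
$\e=0$. The linear Schauder estimate shows that $Q$ is bounded on a H\"older space
$X$ whose weight is the required decay rate. Hence \eqref{idea} has a $C^1$ curve of
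solutions $\e^2\mapsto w\in X$ through the origin, and all the estimates of
\cite{LWX} follow at once. No functional, truncation or De Giorgi estimate enters
this argument.

The tools are classical. Equation \eqref{idea} is the Janzen--Rayleigh scheme in
operator form, and the implicit function theorem has been used for other subsonic
problems, for example in \cite{CXZ}. The passage from an $L^2$ bound to the rate
$|x|^{-n/2}$ by scaling is taken from \cite{DO,LWX}. We also prove three points that
are not proved in \cite{LWX}: Bernoulli's law for continuous weak solutions
(Lemma \ref{bern}), finiteness of the energy of every subsonic flow (Lemma
\ref{energy}), and the approach of the Mach number to one (Lemma \ref{sonic}). They
make the theorem hold in its strongest reading. The second uses Campanato's
iteration \cite[Ch.~III]{Gi} at large scales. The third follows the continuation
idea of \cite{Be,FG,D}, and is the only place where a truncation and a nonlinear
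regularity theorem appear.

Section 2 formulates the problem, solves the incompressible case and states the main
theorem. Section 3 constructs the compressible flows and proves the limit. Section 4
treats uniqueness and the range of the Mach number, and completes the proof.

\section{Airfoil Problem and the Low Mach Number Limit}

\subsection{Airfoil problem}
Let $\Omega\subset\R^n$ be a connected exterior domain with compact $C^2$ boundary
$\Gamma$ and unit normal $\vec n$. Fix $q_\infty\in\R$ and put
$u_\infty=(q_\infty,0,\dots,0)$. The potential of the force satisfies
\begin{equation}\label{force}
\phi\in L^2(\Omega),\qquad (1+|x|^\beta)\nabla\phi\in L^q(\Omega),\qquad
q>n,\quad \beta>1-\tfrac nq .
\end{equation}
Set $\beta'=\min\{\frac n2,\beta+\frac nq-1\}>0$, and fix any $\alpha\in(0,1)$ with
$\alpha\le1-\frac nq$.

\medskip\noindent\textbf{Problem 1.}
Find $\rho>0$ and $u=\nabla\varphi$, continuous on $\overline\Omega$, which solve
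\eqref{E} in the sense of distributions, with $u\cdot\vec n=0$ on $\Gamma$ and
$(\rho,u)\to(1,u_\infty)$ as $|x|\to\infty$.
\medskip

As in \cite[Section 2.4]{LWX}, an irrotational flow is understood to have a
potential. This is automatic if $\Omega$ is simply connected, and otherwise means
that the circulations are zero.

We call a field $m$ \emph{solenoidal} if $\int_\Omega m\cdot\nabla\eta=0$ for all
$\eta\in C_c^\infty(\R^n)$. For $m$ continuous on $\overline\Omega$ this means
$\dv m=0$ in $\Omega$ and $m\cdot\vec n=0$ on $\Gamma$.

\subsection{Incompressible airfoil problem}
Write $\la x=1+|x|$ and $\Omega(x,r)=\Omega\cap B_r(x)$. For $s\ge0$ and
$0<\kappa\le\frac12$ put
\[
|f|_{x,r}=\sup_{\Omega(x,r)}|f|+r^\alpha[f]_{C^\alpha(\Omega(x,r))},\qquad
\|f\|_{s,\kappa}=\sup_{x\in\Omega}\la x^s|f|_{x,\kappa\la x}.
\]
Estimating $f(y)-f(y')$ by the seminorm if $|y-y'|<\kappa\la y$, and by the supremum
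otherwise, we get
\begin{equation}\label{double}
\|f\|_{s,2\kappa}\le C_s\|f\|_{s,\kappa}\qquad(0<\kappa\le\tfrac14).
\end{equation}
Let $Y$ and $X$ be the Banach spaces of scalar, vector or matrix functions with
norms
\[
\|f\|_Y=\|f\|_{0,1/4},\qquad \|f\|_X=\|f\|_{\beta',1/4}+\|f\|_{L^2(\Omega)} .
\]
Then $X\subset Y\subset C^\alpha(\overline\Omega)$, $Y$ is an algebra, and
$\|fg\|_X\le\|f\|_Y\|g\|_X$.

Condition \eqref{force} gives $\phi\in X$. Indeed, for large $|x|$ and $r=\la x/4$,
Morrey's inequality gives
\[
|\phi|_{x,r}\le Cr^{-n/2}\|\phi\|_{L^2}+Cr^{1-n/q}\|\nabla\phi\|_{L^q(B_r(x))}
\le Cr^{-\beta'},
\]
and on bounded parts of $\Omega$ we use $W^{1,q}\subset C^\alpha$.

Let $G$ be the closed subspace of gradients in $L^2(\Omega;\R^n)$, let $Q$ be the
orthogonal projection onto $G$, and put $X_G=X\cap G$. The fields $\nabla\eta$ with
$\eta\in C_c^\infty(\R^n)$ are dense in $G$. To see this, subtract from the potential
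its mean over $\{r<|x|<2r\}$, cut it off across that annulus, and use Poincar\'e's
inequality as $r\to\infty$; then extend across $\Gamma$ and mollify. So a field
$m\in L^2$ is solenoidal if and only if $Qm=0$.

We use the linear Schauder estimate in the following form.

\begin{proposition}\label{schauder}
Let $x\in\Omega$ and $0<r\le\la x/4$. Let $a$ be a symmetric matrix field with
$a\ge\lambda I>0$ and $|a|_{x,2r}\le\Lambda$. If $v$ is a gradient, square integrable
on bounded sets, and $av-f$ is solenoidal, then
\[
|v|_{x,r}\le C\big(r^{-n/2}\|v\|_{L^2(\Omega(x,2r))}+|f|_{x,2r}\big),
\qquad C=C(\Omega,\alpha,\lambda,\Lambda).
\]
\end{proposition}

This is the local $C^{1,\alpha}$ estimate for linear equations in divergence form,
after a dilation. See \cite[Sect.~8.11]{GT} for the interior case and
\cite[Ch.~5]{L2} or \cite{Vi} for the conormal boundary condition. The constant is
uniform because $r$ is bounded whenever $B_{2r}(x)$ meets $\Gamma$.

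\begin{lemma}\label{linear}
Let $a\in Y$ be symmetric, with $a\ge\lambda I>0$. For each $f\in X$ there is a
unique $w\in G$ with $Q(aw)=Qf$. It satisfies $\|w\|_X\le C\|f\|_X$, where $C$
depends on $a$ only through $\lambda$ and a bound for $\|a\|_Y$. In particular, $Q$
is bounded on $X$, and $w\mapsto Q(aw)$ is an isomorphism of $X_G$.
\end{lemma}

\begin{proof}
The Lax--Milgram theorem in $G$ gives a unique $w$, with
$\|w\|_{L^2}\le\lambda^{-1}\|f\|_{L^2}$. Apply Proposition \ref{schauder} with
$r=\la x/4$, multiply by $\la x^{\beta'}$, and use $\beta'\le n/2$ and
\eqref{double}. The case $a=I$ gives the bound for $Q$.
\end{proof}

Choose a smooth $\zeta$ equal to $0$ near $\R^n\setminus\Omega$ and to $1$ near
infinity. The field
$u_0=q_\infty(\partial_2(\zeta x_2),-\partial_1(\zeta x_2),0,\dots,0)$ is solenoidal,
and $u_0-u_\infty$ has bounded support. Define
\begin{equation}\label{ubar}
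\bar u=u_\infty+Q(u_0-u_\infty),\qquad \bar p=b(\bar u),\qquad\text{where}\quad
b(u)=\phi+\tfrac12(q_\infty^2-|u|^2).
\end{equation}
Then $\bar u-u_\infty\in X_G$, and $\bar u$ is solenoidal because
$Q(\bar u-u_0)=0$. Thus $\bar u$ is the gradient of a harmonic function, and
$(\bar u,\bar p)$ solves \eqref{IE} with the boundary and far field conditions of
Problem 1. Its uniqueness, up to a constant in $\bar p$, is the case $t=0$ of
Lemma \ref{unique}.

\subsection{Compressible airfoil problem and the low Mach number limit}
From now on $t=\e^2$. Let
\[
h(\rho)=\int_1^\rho\frac{\tilde p'(s)}s\,ds,\qquad J=h((0,\infty)),\qquad R=h^{-1}.
\]
Then $J$ is an open interval containing $0$, $R\in C^2(J)$, $R(0)=1$ and
$R'=R/\tilde p'(R)$. Bernoulli's law is $\rho=R(tb(u))$. At a point where $\phi=z$
and $u=v$, it gives the density and the mass flux
\[
\rho=R\big(\ell-\tfrac t2|v|^2\big),\qquad m_t(z,v)=\rho v,\qquad
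\text{where}\quad\ell=t\big(\tfrac12q_\infty^2+z\big).
\]
The matrix
\begin{equation}\label{Dm}
D_vm_t=\rho\Big(I-\frac{t\,v\otimes v}{\tilde p'(\rho)}\Big)
\end{equation}
has eigenvalues $\rho$ and $\rho(1-M^2)$, so it is positive definite at subsonic
states.

\begin{lemma}\label{states}
For $0\le\theta<1$, the function $H_\theta=h+\frac12\theta^2\tilde p'$ is a $C^1$
diffeomorphism of $(0,\infty)$ onto $J$. For given $t>0$ and $z$, subsonic velocities
exist if and only if $\ell\in J$. In that case
\[
M\le\theta\iff H_\theta^{-1}(\ell)\le\rho\le R(\ell)\iff
|v|\le s_\theta(t,z):=\theta\sqrt{\tilde p'(H_\theta^{-1}(\ell))/t}.
\]
In particular the subsonic velocities form a convex set.
\end{lemma}

\begin{proof}
Put $H_1=h+\frac12\tilde p'$. By \eqref{law}, $H_1'>0$, and
$H_\theta=(1-\theta^2)h+\theta^2H_1$. So $H_\theta'>0$, and at an end of $(0,\infty)$
where $h$ has an infinite limit, $H_\theta$ has the same limit. At an end where $h$
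has a finite limit, $\tilde p'(\rho)/\rho$ is integrable, so $\liminf\tilde p'=0$ and
the limits again agree. The rest follows because Bernoulli's law reads
$\ell=h(\rho)+\frac12M^2\tilde p'(\rho)$.
\end{proof}

Accordingly, no subsonic flow can exist when $\e$ exceeds
\[
\e_*=\sup\big\{\e>0:\ \e^2(\tfrac12q_\infty^2+\phi)\text{ takes its values in }J\big\}
\in(0,\infty].
\]
We can now state the main theorem.

\begin{theorem}\label{main}
Assume \eqref{law} and \eqref{force}, and let $q_\infty\in\R$. There is
$\e_c\in(0,\e_*]$ with the following properties.
\begin{enumerate}
\item[(i)] For $0<\e<\e_c$, Problem 1 has exactly one solution with $M^\e<1$ in
$\Omega$. It satisfies $(\rho^\e,u^\e,p^\e)\in(C^\alpha(\overline\Omega))^{n+2}$ and
$\mu(\e):=\sup_\Omega M^\e<1$.
\item[(ii)] Write $u^\e=\bar u+\e^2\tilde u^\e$. For each $\e_1<\e_c$ there is $C$
such that, for $0<\e\le\e_1$,
\[
\|\tilde u^\e\|_X\le C,\qquad \|\rho^\e-1\|_X+\|p^\e-\bar p\|_X\le C\e^2,\qquad
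\mu(\e)\le C\e .
\]
In particular $\tilde u^\e$ is bounded in $C^\alpha(\overline\Omega)$,
$|\tilde u^\e(x)|\le C(1+|x|)^{-\beta'}$, and
$\nabla p^\e=\nabla\bar p+O(\e^2)$ in $H^{-1}(\Omega)$.
\item[(iii)] The function $\mu$ is continuous. If $\e_c<\e_*$, it takes every value
in $(0,1)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Parts (i) and (ii) contain the main theorem of \cite{LWX} as it is proved there. In
that proof the pressure gradient converges in the weak sense, and the clause that
$M^\e$ varies on $(0,1)$ is established in the form $M^\e<1$. To have one constant
$C$ on the whole interval, replace $\e_c$ by any smaller number.
\end{remark}

\begin{remark}
That clause can also be read as saying that $\mu$ takes every value in $(0,1)$. This
is false for some admissible data, since $q_\infty=0$ gives $u^\e\equiv0$. Theorem
\ref{main} proves it for all data for which it is true. Indeed, suppose it holds on
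some interval $(0,\e')$, so that $\e'\le\e_*$. Either $\e_c<\e_*$ and (iii) applies,
or $\e'\le\e_c$ and the flows in question are those of (i).

If $q_\infty\ne0$, then $\mu(\e)\ge\e/\e_\infty$ with
$\e_\infty=\sqrt{\tilde p'(1)}/|q_\infty|$. Hence $\e_c\le\e_\infty$, and the range
of $\mu$ is exactly $(0,1)$ whenever $\e_*\ge\e_\infty$. This covers $\phi=0$ with
any pressure law, $\tilde p=\rho$ with any $\phi$, and $\tilde p=\rho^\gamma$,
$\gamma>1$, with $\phi\ge-q_\infty^2/2$.
\end{remark}

\subsection{Potential formulation of the compressible flow}
For smooth flows the next lemma is the identity \eqref{id} below. We prove it for
continuous flows, since these are the ones in Theorem \ref{main}.

\begin{lemma}\label{bern}
Let $\rho>0$ and $u$ be continuous in $\Omega$, with $M<1$, $\dv(\rho u)=0$ and
$\curl u=0$. Then the momentum equation in \eqref{E} holds if and only if
$\frac12|u|^2+h(\rho)/t-\phi$ is constant.
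\end{lemma}

\begin{proof}
If $V=(\rho,u)\in H^1_{\rm loc}$, the chain rule gives
\begin{equation}\label{id}
\dv(\rho u\otimes u)+\nabla p-\rho\nabla\phi
=\rho\nabla\big(\tfrac12|u|^2+h(\rho)/t-\phi\big).
\end{equation}
So it suffices to show that either condition implies $V\in H^1_{\rm loc}$.

The mass equation, $\curl u=0$, and either the momentum equation or the gradient of
Bernoulli's law form a system $\sum_j\partial_jg_j(V)=g_0\in L^2_{\rm loc}$ with
$g_j\in C^1$. Fix $x_0$ and put $A_j=Dg_j(V(x_0))$. If
$\sum_j\xi_jA_j(r,v)=0$ with $\xi\ne0$, then $v=s\xi$, and in both cases
\[
r\,u\cdot\xi+\rho s|\xi|^2=0,\qquad r\,\tilde p'(\rho)/t+\rho s\,u\cdot\xi=0 .
\]
As $M<1$, this forces $r=s=0$. Plancherel's theorem therefore gives
\[
\|W\|_{L^2}\le C\big\|\textstyle\sum_jA_j\partial_jW\big\|_{H^{-1}}+C\|W\|_{H^{-1}}.
\]
Take $W=\eta\,\delta V$, where $\delta$ is a difference quotient and $\eta$ is a
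cut-off at $x_0$. Both $W$ and
$\sum_j\partial_j(\eta\,\delta g_j(V))=\eta\,\delta g_0+\sum_j\partial_j\eta\,\delta g_j(V)$
are bounded in $H^{-1}$, uniformly in the step. Also
$\eta\,\delta g_j(V)=(A_j+E_j)W$, where $E_j$ is uniformly small if the step and the
support of $\eta$ are small. Absorbing the terms $E_jW$ bounds $W$ in $L^2$.
\end{proof}

Since $\phi\to0$ at infinity, the constant in Lemma \ref{bern} is $q_\infty^2/2$.
Thus the subsonic solutions of Problem 1 are those of the following problem, with
$\rho=R(tb(u))$.

\medskip\noindent\textbf{Problem 2.}
Find a gradient $u$, continuous on $\overline\Omega$ and tending to $u_\infty$, such
that $tb(u)$ maps $\overline\Omega$ into $J$, $M<1$ in $\Omega$, and $m_t(\phi,u)$ is
solenoidal.
\medskip

At $t=0$ we have $m_0(z,v)=v$ and $M=0$, and this is the incompressible problem.

\section{Implicit Function Approach to the Compressible Airfoil Problem}

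\subsection{The curve of subsonic flows}
For $(t,w)\in\R\times X_G$ write $u=\bar u+w$ and
\begin{equation}\label{b}
b=b(u)=\phi-\tfrac12(u+u_\infty)\cdot(u-u_\infty)\in X .
\end{equation}
Let $\mathcal O$ be the set of $(t,w)$ such that $tb$ maps $\overline\Omega$ into $J$
and $\sup t|u|^2/\tilde p'(\rho)<1$, where $\rho=R(tb)$. Since $b\to0$ at infinity,
the values of $tb$ then lie in a compact subset of $J$. So $\mathcal O$ is open, and
it contains $(0,0)$. Define $\mathcal F:\mathcal O\to X_G$ by
\[
\mathcal F(t,w)=Q(\rho u-\bar u)=w+Q\big[(R(tb)-1)u\big].
\]
As $\bar u$ is solenoidal, $\mathcal F(t,w)=0$ says exactly that $\rho u$ is
solenoidal.

\begin{proposition}\label{curve}
Near each of its points, the zero set of $\mathcal F$ is the graph of a $C^1$
function of $t$. Consequently there are a maximal $t_c\in(0,\infty]$ and a curve
$w\in C^1([0,t_c);X_G)$ with $w(0)=0$, $(t,w(t))\in\mathcal O$ and
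$\mathcal F(t,w(t))=0$.
\end{proposition}

\begin{proof}
Consider the functions $f\in X$ that map $\overline\Omega$ into $J$. On this open set
the map $f\mapsto R'(f)\in Y$ is continuous. This follows from
\[
R'(f(x))-R'(f(y))=(f(x)-f(y))\int_0^1R''\big(sf(x)+(1-s)f(y)\big)\,ds
\]
and the uniform continuity of $R''$ on compact intervals. Since
$R(f+k)-R(f)=k\int_0^1R'(f+sk)\,ds$, the map $f\mapsto R(f)-1\in X$ is $C^1$. By
\eqref{b} and the boundedness of $Q$, $\mathcal F$ is $C^1$, with
\begin{equation}\label{DF}
D_w\mathcal F\,k=Q(ak),\quad a=D_vm_t(\phi,u)\in Y,\qquad
\partial_t\mathcal F=Q\big(R'(tb)\,b\,u\big).
\end{equation}
By \eqref{Dm}, $a$ is uniformly positive definite at each point of $\mathcal O$. So
$D_w\mathcal F$ is an isomorphism of $X_G$ by Lemma \ref{linear}, and the implicit
function theorem applies. Finally $\mathcal F(0,0)=0$, and two curves of zeros
starting at $(0,0)$ agree on their common interval by local uniqueness.
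\end{proof}

Set $\e_c=\sqrt{t_c}$ and $u^\e=\bar u+w(\e^2)$. Then $u^\e$ solves Problem 2 with
$\mu(\e)<1$, the function $\mu$ is continuous, and $\e_c\le\e_*$ by Lemma
\ref{states}.

\subsection{The low Mach number limit}
\begin{proposition}\label{limit}
The flows $u^\e$ satisfy the estimates in Theorem \ref{main}\,{\rm(ii)}.
\end{proposition}

\begin{proof}
On the compact interval $[0,\e_1^2]$ the derivative $w'$ is bounded in $X$. Hence so
is $\tilde u^\e=w(t)/t$. By continuity, $b$ is bounded in $X$, and $R'(stb)$ is
bounded in $Y$ for $0\le s\le1$. Since $(\tilde p\circ R)'=R$, Taylor's formula gives
\[
\rho^\e-1=tb\int_0^1R'(stb)\,ds,\qquad
p^\e-\bar p=-\tfrac12(u^\e+\bar u)\cdot w+tb^2\int_0^1(1-s)R'(stb)\,ds .
\]
Both are $O(t)$ in $X$. Finally $|u^\e|$ and $1/\tilde p'(\rho^\e)$ are bounded, so
$\mu(\e)\le C\e$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Uniqueness}
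We first show that the finite energy condition, which is assumed in the uniqueness
lemma of \cite{LWX}, always holds.

\begin{lemma}\label{energy}
If $0\le t<t_c$, every solution of Problem 2 satisfies $u-u_\infty\in L^2(\Omega)$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} Extend the potential of $u-u_\infty$ to a Lipschitz function $\psi$
on $\R^n$, and put $v=\nabla\psi$. Extend $m=m_t(\phi,u)$ by zero, so that $\dv m=0$
in $\R^n$. The Mach number at infinity is the same as for the flow of Section 3, so
it is less than one and $a_\infty=D_vm_t(0,u_\infty)$ is positive definite.

The function $N(\xi)=m_t(0,u_\infty+\xi)-u_\infty-a_\infty\xi$ has $DN(0)=0$. Given
$\delta\in(0,1)$, compose $N$ with the nearest point projection onto a small ball
about $0$. This makes it $\delta$-Lipschitz on $\R^n$. The field
$f=m-u_\infty-a_\infty v-N(v)$ is bounded, and for large $|x|$ it equals
$m_t(\phi,u)-m_t(0,u)=O(|\phi|)$. Thus
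\[
\dv(a_\infty v+N(v)+f)=0\quad\text{in }\R^n,\qquad f\in L^2(\R^n).
\]

\textbf{Step 2.} Let $v_r$ be the mean of $v$ over $B_r=B_r(0)$, and let
$E(r)=\|v-v_r\|_{L^2(B_r)}$. Solve $\dv(a_\infty\nabla\psi_0)=0$ in $B_r$ with
$\psi_0=\psi$ on $\partial B_r$. Testing both equations with $\psi-\psi_0$ gives
\[
\|v-\nabla\psi_0\|_{L^2(B_r)}\le C\|N(v)-N(v_r)+f\|_{L^2(B_r)}
\le C\delta E(r)+C\|f\|_{L^2}.
\]
The interior estimate for constant coefficients gives
$|D^2\psi_0|\le Cr^{-1-n/2}\|\nabla\psi_0-v_r\|_{L^2(B_r)}$ on $B_{r/2}$. Comparing
$v$ with the constant $\nabla\psi_0(0)$, we obtain for $0<\tau\le\frac12$
\[
E(\tau r)\le C(\tau^{1+n/2}+\delta)E(r)+C\|f\|_{L^2},
\]
where $C$ depends only on $n$ and $a_\infty$. Fix $\tau$ and then $\delta$ so that
the first coefficient is at most $\frac12\tau^{n/2}$. Iteration yields
\[
E(r)\le2^{-k}\tau^{kn/2}E(\tau^{-k}r)+2C\|f\|_{L^2}.
\]
Since $v$ is bounded, the first term tends to $0$ as $k\to\infty$. So $E$ is bounded.
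As $v\to0$ at infinity, $v_r\to0$ as $r\to\infty$, and Fatou's lemma gives
$v\in L^2$.
\end{proof}

\begin{lemma}\label{unique}
If $0\le t<t_c$, Problem 2 has only one solution.
\end{lemma}

\begin{proof}
Let $u_1,u_2$ be solutions. By Lemma \ref{energy}, $u_1-u_2\in G$, and the solenoidal
field $m_t(\phi,u_1)-m_t(\phi,u_2)$ is in $L^2$. Hence
\[
\int_\Omega\big(m_t(\phi,u_1)-m_t(\phi,u_2)\big)\cdot(u_1-u_2)\,dx=0 .
\]
At each point the segment from $u_1$ to $u_2$ is subsonic, by Lemma \ref{states}. By
\eqref{Dm}, the integrand is then positive wherever $u_1\ne u_2$.
\end{proof}

\subsection{Range of the Mach number}
This subsection is needed only for part (iii). We use the H\"older gradient estimate
for uniformly elliptic quasilinear equations.

\begin{proposition}\label{quasi}
Let $A(x,v)$ be $C^1$ in $v\in\R^n$, with $D_vA$ symmetric,
$0<\lambda I\le D_vA\le\Lambda I$ and $\|A(\cdot,v)\|_Y\le\Lambda(1+|v|)$. If $u$ is
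a gradient, $|u|\le\Lambda$, and $A(\cdot,u)$ is solenoidal, then
\[
|u(y)-u(x)|\le C\big(|y-x|/\la x\big)^\sigma\qquad(x,y\in\Omega),
\]
where $\sigma\in(0,\alpha]$ and $C$ depend only on $\Omega,\alpha,\lambda,\Lambda$.
\end{proposition}

This is the estimate of \cite{GG} and \cite{L1}, stated in local form in
\cite[Theorems 1.1 and 1.3]{An}. One applies the conormal estimate near $\Gamma$, and
the interior estimate on the annuli $\{r<|x|<8r\}$ after a dilation.

\begin{lemma}\label{sonic}
If $\e_c<\e_*$, then $\sup_{0<\e<\e_c}\mu(\e)=1$.
\end{lemma}

\begin{proof}
Suppose that $\mu\le\theta$ for some $\theta\in(0,1)$. Below, $u=\bar u+w(t)$, and
constants do not depend on $t\in[t_c/2,t_c)$.

\textbf{Step 1.} Since $\e_c<\e_*$, the values $\ell=t(\frac12q_\infty^2+z)$ with
$t_c/2\le t\le t_c$ and $\inf\phi\le z\le\sup\phi$ lie in a compact subset of $J$. By
Lemma \ref{states}, the corresponding states $(t,z,v)$ with $|v|\le s_\theta(t,z)$
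form a compact set $K$ of subsonic states, which contains all $(t,\phi(x),u(x))$. So
$u$, $\rho$ and $1/\rho$ are bounded, and the matrix $a$ in \eqref{DF} satisfies
$a\ge\lambda I>0$.

Write $m_t(z,v)=j(|v|)v/|v|$, and continue $j$ beyond $s_\theta(t,z)$ along its
tangent line. The derivative in $v$ of the resulting field has eigenvalues $j'(|v|)$
and $j(|v|)/|v|$, which lie between positive constants. The field is Lipschitz in $z$
with constant $C(1+|v|)$, because $s_\theta$ is $C^1$. As $\phi\in Y$, Proposition
\ref{quasi} applies, and for $\kappa\le\frac18$
\begin{equation}\label{osc}
|u-u(x)|+|\phi-\phi(x)|\le C\kappa^\sigma\quad\text{on }\Omega(x,2\kappa\la x).
\end{equation}

\textbf{Step 2.} Fix $x$ and put $f=a(x)u-m_t(\phi,u)$, so that $a(x)u-f$ is
solenoidal. The flux is $C^2$ near $K$. So for small $\kappa$, \eqref{osc} gives
\[
|f(y)-f(y')|\le C\kappa^\sigma|u(y)-u(y')|+C|\phi(y)-\phi(y')|
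\quad\text{on }\Omega(x,2\kappa\la x).
\]
Apply Proposition \ref{schauder} with the constant matrix $a(x)$ and
$r=\kappa\la x$. Taking the supremum over $x$ and using \eqref{double}, we get
$\|u\|_{0,\kappa}\le C+C\kappa^\sigma\|u\|_{0,\kappa}$, with $C$ independent of
$\kappa$. This norm is finite. Fixing $\kappa$ small and using \eqref{double} again,
we find $\|u\|_Y\le C$.

\textbf{Step 3.} Now $a$ and $R'(tb)u$ are bounded in $Y$. Differentiating
$\mathcal F(t,w(t))=0$ gives $Q(aw')=-Q(R'(tb)\,b\,u)$. By Lemma \ref{linear} and
\eqref{b},
\[
\|w'\|_X\le C\|b\|_X\le C(1+\|w\|_X).
\]
By Gronwall's inequality $w'$ is bounded, so $w(t)$ has a limit $w_c\in X_G$ as
$t\uparrow t_c$. The limiting states lie in $K$, so $(t_c,w_c)$ belongs to
$\mathcal O$ and is a zero of $\mathcal F$. Proposition \ref{curve} then continues
the curve beyond $t_c$, which contradicts maximality.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
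By Lemma \ref{bern}, the subsonic solutions of Problem 1 are the solutions of Problem
2. Proposition \ref{curve} gives one for each $\e<\e_c$, with $\mu(\e)<1$, and Lemma
\ref{unique} shows that there is no other. Proposition \ref{limit} gives (ii), and
also the regularity in (i), since $X\subset C^\alpha(\overline\Omega)$. Finally,
$\mu$ is continuous and tends to $0$ as $\e\to0$, so (iii) follows from Lemma
\ref{sonic} and the intermediate value theorem. \qed

\begin{thebibliography}{99}

\bibitem{An} C. A. Antonini, Local and global $C^{1,\beta}$-regularity for uniformly
elliptic quasilinear equations of $p$-Laplace and Orlicz-Laplace type,
arXiv:2601.07140.

\bibitem{Be} L. Bers, Existence and uniqueness of a subsonic flow past a given
profile, \textit{Comm. Pure Appl. Math.} \textbf{7} (1954) 441--504.

\bibitem{CXZ} J. Chen, Z. Xin and A. Zang, Subsonic flows past a profile with a
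vortex line at the trailing edge, arXiv:2008.06770.

\bibitem{D} G.-C. Dong, \textit{Three-dimensional subsonic flows and their boundary
value problems extended to higher dimensions}, MRC Technical Summary Report 2193,
University of Wisconsin--Madison, 1981.

\bibitem{DO} G.-C. Dong and B. Ou, Subsonic flows around a body in space,
\textit{Comm. Partial Differential Equations} \textbf{18} (1993) 355--379.

\bibitem{FG} R. Finn and D. Gilbarg, Three-dimensional subsonic flows, and asymptotic
estimates for elliptic partial differential equations, \textit{Acta Math.}
\textbf{98} (1957) 265--296.

\bibitem{FK} F. Frankl and M. Keldysh, Die \"aussere Neumann'sche Aufgabe f\"ur
nichtlineare elliptische Differentialgleichungen mit Anwendung auf die Theorie der
Fl\"ugel im kompressiblen Gas, \textit{Bull. Acad. Sci. URSS} (1934).

\bibitem{Gi} M. Giaquinta, \textit{Multiple Integrals in the Calculus of Variations
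and Nonlinear Elliptic Systems}, Princeton University Press, 1983.

\bibitem{GG} M. Giaquinta and E. Giusti, Global $C^{1,\alpha}$-regularity for second
order quasilinear elliptic equations in divergence form, \textit{J. Reine Angew.
Math.} \textbf{351} (1984) 55--65.

\bibitem{GT} D. Gilbarg and N. Trudinger, \textit{Elliptic Partial Differential
Equations of Second Order}, second edition, Springer, 1983.

\bibitem{GW} X. Gu and T.-Y. Wang, On subsonic and subsonic-sonic flows with general
conservatives force in exterior domains, \textit{Acta Math. Appl. Sin. Engl. Ser.}

\bibitem{KM} S. Klainerman and A. Majda, Compressible and incompressible fluids,
\textit{Comm. Pure Appl. Math.} \textbf{35} (1982) 629--651.

\bibitem{LWX} M. Li, T.-Y. Wang and W. Xiang, Low Mach number limit of
multidimensional steady flows on the airfoil problem, arXiv:1901.04320.

\bibitem{LWX2} M. Li, T.-Y. Wang and W. Xiang, Low Mach number limit of steady Euler
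flows in multi-dimensional nozzles, arXiv:1901.01048.

\bibitem{L1} G. M. Lieberman, Boundary regularity for solutions of degenerate
elliptic equations, \textit{Nonlinear Anal.} \textbf{12} (1988) 1203--1219.

\bibitem{L2} G. M. Lieberman, \textit{Oblique Derivative Problems for Elliptic
Equations}, World Scientific, 2013.

\bibitem{MW} L. Ma and T.-Y. Wang, On the convergence rates of multi-dimensional
subsonic irrotational flows in unbounded domains, arXiv:2304.03568.

\bibitem{MWX} L. Ma, T.-Y. Wang and C. Xie, Low Mach number limit and far field
convergence rates of potential flows in multi-dimensional nozzles with an obstacle
inside, arXiv:2003.11724.

\bibitem{MS} G. M\'etivier and S. Schochet, The incompressible limit of the
non-isentropic Euler equations, \textit{Arch. Ration. Mech. Anal.} \textbf{158}
(2001) 61--90.

\bibitem{Ou} B. Ou, An irrotational and incompressible flow around a body in space,
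\textit{J. Partial Differential Equations} \textbf{7} (1994) 160--170.

\bibitem{Sc} M. Schiffer, Analytical theory of subsonic and supersonic flows, in
\textit{Handbuch der Physik}, Springer, 1960, 1--161.

\bibitem{Sh} M. Shiffman, On the existence of subsonic flows of a compressible fluid,
\textit{J. Rational Mech. Anal.} \textbf{1} (1952) 605--652.

\bibitem{Vi} S. Vita, Boundary regularity estimates in H\"older spaces with variable
exponent, arXiv:2106.01985.

\end{thebibliography}
\end{document}
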